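\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar{\partial}}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Quantitative upper bounds for Bergman kernels]{A short proof of the quantitative upper bounds for Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hezari and Xu that bounds the Bergman kernels of the powers of a positive line bundle, off the diagonal, in terms of a majorant for the Taylor coefficients of the K\"ahler potential. The kernel is multiplied by an exponential weight and tested against one peak section, placed where the product is largest. This handles all distances at once. The only non-elementary input is H\"ormander's $L^2$ estimate.
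\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 1$, carrying a positive Hermitian holomorphic line bundle $(L,h)$. A local holomorphic frame $e_L$ determines a K\"ahler potential $\phi$ by $|e_L|_h^2=e^{-\phi}$. We write $\omega=\frac{\sqrt{-1}}{2}\del\bdel\phi$ for the K\"ahler form, $d$ for its distance function, and $dV=\omega^n/n!$. The \emph{Bergman kernel} $B_k$ is the integral kernel of the orthogonal projection of $L^2(X,L^k)$ onto $H^0(X,L^k)$, the inner product being defined by $h^k$ and $dV$. Its decay away from the diagonal is described by the following theorem of Christ \cite{Ch2}, in the form given to it by Hezari and Xu \cite{HX}.

\begin{thm}\label{christ}
For every smooth $h$ there are constants $c,C>0$ and an increasing function $f(k)\to\infty$ such that, for all $k\geq 1$ and $y,w\in X$,
\begin{equation}\label{bound}
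|B_k(y,w)|_{h^k}\leq
\begin{cases}
Ck^ne^{-c\,k\,d(y,w)^2}, & d(y,w)\leq f(k)\sqrt{\frac{\log k}{k}},\\[2pt]
Ck^ne^{-c\,f(k)\sqrt{k\log k}\;d(y,w)}, & d(y,w)\geq f(k)\sqrt{\frac{\log k}{k}}.
\end{cases}
\end{equation}
\end{thm}

The main theorem of \cite{HX} computes $f$ from the regularity of $h$. Given a positive function $M$, we write $\del^2\log h\in\mathcal C_M$ if $X$ is covered by coordinate charts with potentials $\phi$ such that, for some $A>0$, every second order partial derivative $\del^2\phi$ satisfies
\begin{equation}\label{class}
|D^\alpha\del^2\phi|\leq \alpha!\,A^{|\alpha|}M(|\alpha|),\qquad 0\neq\alpha\in\mathbb Z_{\geq0}^{2n}.
\end{equation}
All derivatives here are taken in $(z,\bar z)$. In \cite{HX} this is required of every local potential, but one atlas will be enough.

\begin{thm}[Hezari--Xu]\label{main}
Let $M$ be a positive $C^2$ function on $\mathbb R_{>0}$ such that $\log M$ is strictly convex and $J(N)=M(N)^{1/N}$ is unbounded.\footnote{As in \cite{HX}, this refers to $N\to\infty$. If $J$ stays bounded at infinity, then $h$ is analytic and Corollary \ref{examples} gives the Gaussian bound at all distances.} Assume that $\del^2\log h\in\mathcal C_M$. Then there is $k_0$ such that, for every $k\geq k_0$, exactly one $N=N(k)>0$ solves
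\begin{equation}\label{eqN}
N^2J(N)J'(N)\,e^{2NJ'(N)/J(N)}=k,
\end{equation}
and Theorem \ref{christ} holds with
\begin{equation}\label{deff}
f(k)=\frac{N(k)\sqrt{J'(N(k))/J(N(k))}}{\sqrt{\log k}}\quad(k\geq k_0),\qquad f(k)=f(k_0)\quad(k<k_0).
\end{equation}
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{main}. A few lines of calculus reduce it to the next statement, which concerns a single value of $k$ and needs no convexity.

\begin{thm}\label{scale}
Let $M$ be any positive sequence and assume that $\del^2\log h\in\mathcal C_M$. There are $c,C,\Lambda_0>0$, depending only on $X$, $(L,h)$ and $M$, with the following property. If integers $k,\ell\geq1$ and a number $\rho\in(0,1]$ satisfy $k\rho^2\geq\Lambda_0$ and
\begin{equation}\label{hyp}
\rho^jM(j)\leq1\quad(1\leq j\leq\ell),\qquad \rho^\ell M(\ell)\leq e^{-k\rho^2/2},
\end{equation}
then for all $y,w\in X$,
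\begin{equation}\label{onescale}
|B_k(y,w)|_{h^k}\leq Ck^n\exp\big(-ck\min\{d(y,w)^2,\ \rho\,d(y,w)\}\big).
\end{equation}
\end{thm}

The examples of \cite{HX} follow directly. This includes the analytic case, which is argued separately there.

\begin{cor}\label{examples}
Estimate \eqref{onescale} holds for all $k\geq2$, with constants independent of $k$, in each of the following cases:
\begin{itemize}
\item[(a)] $h$ is Gevrey of order $s\geq1$, that is, $M(j)=j^{(s-1)j}$, and $\rho=k^{-\frac{s-1}{2s-1}}$;
\item[(b)] $\del^2\log h$ is in the quasi-analytic class given by $M(j)=(\log(j+1))^j$, and $\rho=1/\log k$.
\end{itemize}
In particular, $|B_k(y,w)|_{h^k}\leq Ck^ne^{-ck\,d(y,w)^2}$ on $X\times X$ when $h$ is analytic.
\end{cor}

All these bounds improve on the Agmon estimate $Ck^ne^{-c\sqrt k\,d(y,w)}$ (see \cite{Ch1,MM}). The proof in \cite{HX} follows \cite{Ch2} and distinguishes three ranges of $d(y,w)$. Closest to the diagonal it uses the asymptotic expansion of $B_k$ from \cite{ShZe,BBS}. In the middle range it estimates the Green kernel of the Kodaira Laplacian, by a uniform version of the analytic hypoellipticity theorem of Tartakoff and Treves for the Kohn Laplacian. A Neumann series then carries this estimate to larger distances.

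For analytic and Gevrey metrics, later work gives more than upper bounds. In the analytic case, Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} obtained an expansion of $B_k$ with an exponentially small remainder; shorter proofs are in \cite{Cha,HX2,DHS}. In the Gevrey case, Xiong and Xu \cite{XX} obtained an expansion with remainder $O(\exp(-ck^{1/(2s-1)}))$. This describes $B_k$ up to distances of order $k^{-(s-1)/(2s-1)}$, while at a fixed distance the remainder exceeds the bound in Corollary \ref{examples}(a). These results rest on the construction of an analytic or Gevrey symbol. Our argument constructs no symbol, and it yields no expansion.

\subsection{Organization of the paper}
We fix $w$, choose a weight $g$ with the growth we want, and look at a point $x$ where $|B_k(\cdot,w)|e^{kg}$ is maximal. Maximality controls the growth of $B_k(\cdot,w)$ around $x$. This suffices to show that its inner product with a peak section at $x$ has size $k^{-n}|B_k(x,w)|$. By the reproducing property, the same inner product has the size of the peak section at $w$, and that is small.

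Several ingredients are borrowed. Replacing $\phi$ by a Taylor polynomial on a shrinking ball comes from \cite{Ch2,HX}, and our choice of frame is the one behind Calabi's diastasis \cite{Cal}. Peak sections are constructed as by Tian \cite{Ti}. Exponential weights are the usual route to Agmon estimates. Adapting a contour to a perturbed weight is a basic device of Sj\"ostrand \cite{Sj}, and contour deformations are applied to Bergman kernels in \cite{BBS,RSV,DHS}. What we add is the use of the maximum point. There, a mean value formula with relative error $\frac12$ is as good as an exact one.

Section \ref{background} collects standard facts. Section \ref{local} proves the mean value formula and constructs the peak sections. Section \ref{global} proves Theorem \ref{scale} and deduces the other statements from it.

\section{Background materials}\label{background}

From now on $|\cdot|$ also denotes the pointwise norm given by $h^k$. We write $d\mu$ for Lebesgue measure on $\mathbb C^n$, so that $dV=\det(\phi_{i\bar j})\,d\mu$, and we put $z\cdot\zeta=\sum z_i\zeta_i$.

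\subsection{Coordinates and distances}
By compactness, affine changes of finitely many charts provide, for each $x\in X$, coordinates $z$ centered at $x$ and defined on a ball of fixed radius, and a potential $\phi_x$ whose complex Hessian at $0$ is the identity. These changes and their inverses are uniformly bounded. Since $\alpha!\leq|\alpha|!\leq(2n)^{|\alpha|}\alpha!$, the chain rule shows that $\phi_x$ still satisfies \eqref{class}, with a larger $A$ independent of $x$.

Embed $X$ smoothly in a Euclidean space with norm $\|\cdot\|$. Then $\|y-x\|$ is comparable to $d(y,x)$, and $\theta_x(y)=\|y-x\|^2$ is smooth on $X\times X$. After multiplying the embedding by a small constant, we have for every $x$
\begin{equation}\label{theta}
\sqrt{-1}\,\del\bdel\theta_x\leq\omega\ \text{ on }X,\qquad \theta_x\leq\tfrac12|z|^2\ \text{ in the chart centered at }x.
\end{equation}

\subsection{Two standard estimates}
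We use H\"ormander's theorem in the following form (\cite{Ho}, \cite[Th\'eor\`eme 4.1]{Dem}). If a Hermitian holomorphic line bundle on a compact K\"ahler manifold has curvature at least $\kappa\omega$, with $\kappa>0$, then every smooth $\bdel$-closed $(n,1)$-form $\beta$ with values in it equals $\bdel\gamma$ for some $\gamma$ with $\int|\gamma|^2dV\leq C_n\kappa^{-1}\int|\beta|^2dV$.

By \eqref{theta}, the metric $h^ke^{k\theta_x}$ on $L^k$ has curvature at least $k\omega$. For large $k$ the theorem therefore applies to $L^k\otimes K_X^{-1}$ with $\kappa=k/2$. So for every smooth $\bdel$-closed $L^k$-valued $(0,1)$-form $\beta$ there is a section $\gamma$ of $L^k$ with
\begin{equation}\label{hormander}
\bdel\gamma=\beta,\qquad \int_X|\gamma|^2e^{k\theta_x}dV\leq\frac Ck\int_X|\beta|^2e^{k\theta_x}dV.
\end{equation}

We also need the inequality
\begin{equation}\label{submean}
|v(w)|^2\leq Ck^n\int_{\|y-w\|\leq k^{-1/2}}|v(y)|^2\,dV(y),\qquad v\in H^0(X,L^k),\quad w\in X.
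\end{equation}
This is the sub-mean value property of holomorphic functions, applied in a frame whose potential is $O(|z|^2)$ in the chart centered at $w$.

\section{Estimates in a shrinking ball}\label{local}

Assume \eqref{hyp} and set
$$r=\delta\rho,\qquad\lambda=kr^2.$$
Throughout, $\delta\in(0,\frac1{10}]$ is sufficiently small and $\lambda$ is sufficiently large, and hence so is $k\geq\lambda$. The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on the data fixed in Section \ref{background}. In particular, \emph{they do not depend on $\delta$, $k$, $\ell$, $\rho$ or on any point of $X$}, until we fix $\delta$ at the end of Subsection \ref{proofscale}.

Fix $x\in X$ and use the coordinates centered there. Let $\chi$ be a smooth radial function with compact support in $\{|z|<r\}$, such that $0\leq\chi\leq1$, $\chi=1$ for $|z|\leq r/2$, and $|\nabla\chi|\leq C/r$.

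\subsection{Approximation of the potential}
The next lemma is the only place where \eqref{class} and \eqref{hyp} are used.

\begin{lemma}\label{taylor}
There are a holomorphic frame $e_L$ in the chart, with potential $\phi$, and a holomorphic polynomial $P$ on $\mathbb C^n\times\mathbb C^n$ with $P(z,0)=P(0,\zeta)=0$, such that:
\begin{itemize}
\item[(a)] the second derivatives of $P(z,\zeta)-z\cdot\zeta$ are $O(\delta)$ for $|z|,|\zeta|\leq2r$;
\item[(b)] with $F=e^{-kP}\det(\del_{z_i}\del_{\zeta_j}P)$, we have for $|z|\leq r$
$$\phi(z)=(1+O(\delta))|z|^2,\qquad e^{-k\phi}dV=\big(1+O(e^{-\lambda/2})\big)F(z,\bar z)\,d\mu.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $T(z,\bar z)$ be the Taylor polynomial of $\phi_x$ at $0$ of degree $\ell+1$. Let $P(z,\zeta)$ be the sum of those terms of $T(z,\zeta)$ that involve both $z$ and $\zeta$. As $\phi_x$ is real, $T(z,\bar z)-P(z,\bar z)=2\Rea H(z)$ for a holomorphic polynomial $H$. Multiplying the frame of $\phi_x$ by $e^H$ gives a frame $e_L$ with potential
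$$\phi=P(z,\bar z)+E,\qquad E=\phi_x-T(z,\bar z).$$
The quadratic part of $P$ is $z\cdot\zeta$, and there are at most $(2n)^j$ multi-indices of length $j$. So by \eqref{class} and \eqref{hyp}, each derivative in (a) is bounded by
$$\sum_{1\leq j<\ell}(2nA)^jM(j)(2r)^j\leq\sum_{j\geq1}(4nA\delta)^j=O(\delta).$$
Likewise, Taylor's formula for $\del^2\phi_x$ gives, for $|z|\leq r$,
$$|\del^2E|\leq(2nA)^\ell M(\ell)r^\ell\leq(2nA\delta)^\ell e^{-k\rho^2/2}=O(\delta e^{-\lambda}).$$
Hence $E=O(\delta e^{-\lambda}|z|^2)$, which together with (a) gives the first part of (b). The second part follows because $kE=O(\lambda e^{-\lambda})$, and $\det(\phi_{i\bar j})$ differs by $O(e^{-\lambda})$ from $\det(\del_{z_i}\del_{\zeta_j}P)(z,\bar z)=1+O(\delta)$.
\end{proof}

\subsection{A mean value formula}
In the next lemma the integrand may be exponentially large in $\lambda$ while the integral is not. A translation of the variable $\bar z$ exhibits the cancellation.

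\begin{lemma}\label{mean}
Let $a$ be holomorphic on $\{|z|<r\}$ with $a(0)=1$. Suppose that for some $\eta\in\mathbb C^n$ with $|\eta|\leq r/100$,
\begin{equation}\label{growth}
|a(z)e^{-k\eta\cdot z}|\leq e^{\frac23k|z|^2},\qquad |z|<r.
\end{equation}
Then
$$\int\chi\,a\,e^{-k\phi}dV=\Big(\frac\pi k\Big)^n\big(1+O(\delta)+O(e^{-c\lambda})\big).$$
\end{lemma}

\begin{proof}
Put $p(\tau)=(\del_zP)(0,\tau)$. Both $P$ and $\del_\zeta P$ vanish at $z=0$. So Lemma \ref{taylor}(a) and Taylor's formula give, for $|z|,|\tau|\leq r$,
\begin{equation}\label{shift}
P(z,\bar z+\tau)=p(\tau)\cdot z+|z|^2+O(\delta|z|^2),\qquad|p(\tau)-\tau|\leq\tfrac12|\tau|.
\end{equation}
The map $\tau\mapsto\eta+\tau-p(\tau)$ sends the ball $\{|\tau|\leq r/50\}$ into itself. Its derivative is $O(\delta)$, so it is a contraction. Its fixed point $\sigma$ satisfies $p(\sigma)=\eta$. Define
$$I(t)=\int\chi(z)\,a(z)\,F(z,\bar z+t\sigma)\,d\mu,\qquad0\leq t\leq1.$$
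Since $|\eta-p(t\sigma)|\leq|\eta|+\frac32|\sigma|\leq r/25$, it follows from \eqref{growth} and \eqref{shift} that
\begin{equation}\label{integrand}
|a(z)F(z,\bar z+t\sigma)|\leq2\exp\big(\tfrac1{25}kr|z|-\tfrac14k|z|^2\big),\qquad|z|<r.
\end{equation}
By this and Lemma \ref{taylor}(b), the integral in the statement equals $I(0)+O(k^{-n}e^{\lambda/25-\lambda/2})$.

On $F(z,\bar z+t\sigma)$ the derivative $\del_t$ acts as $\sigma\cdot\del_{\bar z}$. As $a$ is holomorphic, integration by parts gives
$$I'(t)=-\int(\sigma\cdot\del_{\bar z}\chi)\,a(z)\,F(z,\bar z+t\sigma)\,d\mu.$$
The factor $\sigma\cdot\del_{\bar z}\chi$ is $O(1)$ and is supported in $\{|z|\geq r/2\}$, where the right side of \eqref{integrand} is at most $2e^{-k|z|^2/8}$. Therefore $I(0)=I(1)+O(k^{-n}e^{-c\lambda})$.

It remains to compute $I(1)$. Let $b(z)=a(z)e^{-k\eta\cdot z}$. By \eqref{shift} and the choice of $\sigma$,
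$$a(z)F(z,\bar z+\sigma)=b(z)\,e^{-k|z|^2}(1+O(\delta))\,e^{O(\delta k|z|^2)}.$$
By \eqref{growth}, this differs from $b(z)e^{-k|z|^2}$ by at most $C\delta(1+k|z|^2)e^{-k|z|^2/4}$, whose integral is $O(\delta k^{-n})$. Finally, $b$ is holomorphic, $b(0)=1$ and $\chi$ is radial, so
\[
\int\chi\,b\,e^{-k|z|^2}d\mu=\int\chi\,e^{-k|z|^2}d\mu=\Big(\frac\pi k\Big)^n\big(1+O(e^{-c\lambda})\big).\qedhere
\]
\end{proof}

\subsection{Peak sections}
Extend $v_0=\chi e_L^k$ by zero to a smooth section of $L^k$ over $X$.

\begin{lemma}\label{peak}
There is $v\in H^0(X,L^k)$ such that
$$\int_X|v-v_0|^2e^{k\theta_x}dV\leq Ck^{-n}e^{-\lambda/32},\qquad|v(w)|\leq Ce^{-k\|w-x\|^2/4}\quad\text{for all }w\in X.$$
\end{lemma}

\begin{proof}
By \eqref{theta} and Lemma \ref{taylor}(b), $\phi-\theta_x\geq|z|^2/4$ for $|z|\leq r$. Take $\beta=\bdel v_0$ in \eqref{hormander} and put $v=v_0-\gamma$. Then $v$ is holomorphic and
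$$\int_X|v-v_0|^2e^{k\theta_x}dV\leq\frac{C}{kr^2}\int_{|z|\geq r/2}e^{-k|z|^2/4}d\mu\leq Ck^{-n}e^{-\lambda/32}.$$
Also $\int|v_0|^2e^{k\theta_x}dV\leq Ck^{-n}$, so $\int|v|^2e^{k\theta_x}dV\leq Ck^{-n}$. If $\|y-w\|\leq k^{-1/2}$, then $k\theta_x(y)\geq\frac k2\|w-x\|^2-1$. The pointwise bound now follows from \eqref{submean}.
\end{proof}

\section{Estimates of the Bergman kernel near and far from the diagonal}\label{global}

\subsection{Proof of Theorem \ref{scale}}\label{proofscale}
Fix $w\in X$. Contracting $B_k(\cdot,w)$ with a unit vector of the fiber at $w$ gives $u\in H^0(X,L^k)$ with $|u(y)|=|B_k(y,w)|$. The reproducing property says that
\begin{equation}\label{reproducing}
|\langle u,v\rangle|=|v(w)|\qquad\text{for all }v\in H^0(X,L^k).
\end{equation}
We may assume $u\not\equiv0$. Consider the weight
$$g(y)=\delta r\Big(\sqrt{r^2+\|y-w\|^2}-r\Big)=\frac{\delta r\,\|y-w\|^2}{\sqrt{r^2+\|y-w\|^2}+r}.$$
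On the ambient Euclidean space its gradient has norm at most $\delta r$, and its Hessian has norm at most $\delta$. Moreover,
\begin{equation}\label{gsize}
\tfrac\delta3\min\{\|y-w\|^2,\ r\|y-w\|\}\leq g(y)\leq\tfrac\delta2\|y-w\|^2.
\end{equation}
Let $x$ be a point of $X$ where $|u|e^{kg}$ is maximal, so that
\begin{equation}\label{max}
|u(y)|\leq|u(x)|\,e^{k(g(x)-g(y))},\qquad y\in X.
\end{equation}
We apply Section \ref{local} at this point and estimate the two terms of $\langle u,v\rangle=\langle u,v_0\rangle+\langle u,v-v_0\rangle$.

In the chart at $x$, write $u=u_0\,a(z)\,e_L^k$, where $a(0)=1$ and $u_0$ is a constant with $|u_0|=|u(x)|$. The bounds on the derivatives of $g$ give
$$g(0)-g(z)=\Rea(\eta\cdot z)+O(\delta|z|^2),\qquad\eta=-2\del_zg(0)=O(\delta r).$$
Since $\phi=(1+O(\delta))|z|^2$, inequality \eqref{max} yields $|a(z)e^{-k\eta\cdot z}|\leq e^{(\frac12+C\delta)k|z|^2}$ for $|z|<r$. So Lemma \ref{mean} applies when $\delta$ is small, and
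\begin{equation}\label{mainterm}
|\langle u,v_0\rangle|=|u(x)|\Big(\frac\pi k\Big)^n\big(1+O(\delta)+O(e^{-c\lambda})\big).
\end{equation}

On all of $X$ we have $g(x)-g(y)\leq\delta r\|y-x\|\leq\delta^2r^2+\frac14\theta_x(y)$. Hence \eqref{max} also yields
$$\int_X|u|^2e^{-k\theta_x}dV\leq|u(x)|^2e^{2\delta^2\lambda}\int_Xe^{-k\theta_x/2}dV\leq C|u(x)|^2k^{-n}e^{2\delta^2\lambda}.$$
By the Cauchy--Schwarz inequality, Lemma \ref{peak} and $\delta\leq\frac1{10}$,
\begin{equation}\label{errorterm}
|\langle u,v-v_0\rangle|\leq C|u(x)|\,k^{-n}e^{(\delta^2-1/64)\lambda}\leq C|u(x)|\,k^{-n}e^{-c\lambda}.
\end{equation}

Now fix $\delta$ so small, and then $\Lambda_0$ so large, that all the above holds for $\lambda=\delta^2k\rho^2\geq\delta^2\Lambda_0$, and that \eqref{mainterm} and \eqref{errorterm} give $|\langle u,v\rangle|\geq\frac12(\pi/k)^n|u(x)|$. By \eqref{reproducing}, Lemma \ref{peak} and the upper bound in \eqref{gsize},
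$$|u(x)|\leq Ck^n|v(w)|\leq Ck^ne^{-k\|w-x\|^2/4}\leq Ck^ne^{-kg(x)}.$$
Inserting this in \eqref{max}, we get $|B_k(y,w)|\leq Ck^ne^{-kg(y)}$ for every $y\in X$. The lower bound in \eqref{gsize} turns this into \eqref{onescale}. \qed

\subsection{The function $f(k)$ and the proof of Theorem \ref{main}}
Put $m=\log M$. Then $m'$ is strictly increasing. It tends to $+\infty$, since otherwise $J(N)=e^{m(N)/N}$ would be bounded at infinity. Let
$$\Lambda(N)=N^2\frac{J'(N)}{J(N)}=Nm'(N)-m(N)=\max_{t>0}\big(t\,m'(N)-m(t)\big),$$
where the last equality holds by convexity. The last expression shows that $\Lambda$ is strictly increasing. It also shows, on taking $t$ fixed and arbitrarily large, that $\Lambda/m'\to\infty$ as $N\to\infty$.

Since $Je^{NJ'/J}=e^{m'}$, equation \eqref{eqN} reads
$$\Lambda(N)\,e^{2m'(N)}=k.$$
The left side is continuous and tends to infinity. It is nonpositive where $\Lambda\leq0$, and strictly increasing on the half-line where $\Lambda>0$. So for large $k$ there is exactly one solution $N=N(k)$, and it increases to infinity with $k$. At this solution, \eqref{deff} becomes
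$$\frac1{f(k)^2}=\frac{\log k}{\Lambda}=\frac{\log\Lambda}{\Lambda}+\frac{2m'}{\Lambda}.$$
Both terms tend to $0$. For large $N$ the first is strictly decreasing, and the second is nonincreasing because $(\Lambda/m')'=mm''/(m')^2\geq0$. Thus $f$ increases to infinity if $k_0$ is large enough.

We apply Theorem \ref{scale} with
$$\ell=\lfloor N\rfloor,\qquad\rho=e^{-m'(N)}=\sqrt{\frac\Lambda k}=f(k)\sqrt{\frac{\log k}k}.$$
Enlarge $k_0$ so that $k\geq k_0$ implies $N\geq3$, $\rho\leq1$, $\rho M(1)\leq1$ and $k\rho^2=\Lambda\geq\Lambda_0$. The convex function $t\mapsto\log(\rho^tM(t))=m(t)-t\,m'(N)$ is nonpositive at $t=1$ and equals $-k\rho^2$ at $t=N$. Hence
$$\log\big(\rho^jM(j)\big)\leq-\frac{j-1}{N-1}\,k\rho^2,\qquad1\leq j\leq\ell.$$
Since $\frac{\ell-1}{N-1}\geq\frac12$, this proves \eqref{hyp}. With our $\rho$, estimate \eqref{onescale} is exactly \eqref{bound}. The finitely many $k<k_0$ are covered by increasing $C$, because $X$ is compact. \qed

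\subsection{Proofs of Theorem \ref{christ} and Corollary \ref{examples}}
If $h$ is smooth, then on a finite cover by relatively compact charts \eqref{class} holds with $A=1$ and some sequence $M_0(j)\geq1$. Choose a smooth strictly convex function $m$ on $\mathbb R_{>0}$ with $m(j)\geq j^2+\log M_0(j)$ for all integers $j\geq1$. Theorem \ref{main} with $M=e^m$ gives Theorem \ref{christ}.

For the corollary, take $\ell=\lceil k^{1/(2s-1)}\rceil$ in case (a) and $\ell=k$ in case (b), and let $\rho=e^{-1}M(\ell)^{-1/\ell}\leq 1$. This $\rho$ is comparable to the one in the statement. As $M(j)^{1/j}$ is nondecreasing, $\rho^jM(j)\leq e^{-j}$ for $j\leq\ell$. In both cases $k\rho^2\leq\ell$, so \eqref{hyp} holds, and $k\rho^2\to\infty$. Theorem \ref{scale} therefore applies to all but finitely many $k$, and the others are absorbed in $C$. When $s=1$ the number $\rho$ is constant, and the Gaussian bound follows since $X$ has finite diameter. \qed

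\end{document}
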